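\documentclass[oneside,a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defin}[thm]{Definition}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}\newcommand{\HH}{\mathbb H}
\newcommand{\SO}{\mathsf{SO}}\newcommand{\SU}{\mathsf{SU}}
\newcommand{\U}{\mathsf U}\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\Spin}{\mathsf{Spin}}
\newcommand{\Gt}{\mathsf G_2}\newcommand{\Ff}{\mathsf F_4}
\newcommand{\g}{\mathfrak g}\newcommand{\h}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}\newcommand{\m}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}\newcommand{\fb}{\mathfrak b}
\newcommand{\fp}{\mathfrak p}\newcommand{\e}{\varepsilon}
\newcommand{\Gr}{\operatorname{Gr}}\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Ad}{\operatorname{Ad}}

\title{Nonnegative curvature on cohomogeneity one manifolds with positive Euler characteristic}
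\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which primitive cohomogeneity one manifolds of positive Euler characteristic carry an invariant metric of nonnegative sectional curvature, when the group is semisimple and the singular orbits have even codimension greater than two. Leaving aside the group $\Ff$ and three manifolds of dimension 18, such a metric exists exactly on an explicit list of biquotients. We also find an obstructed manifold of dimension eight.
\end{abstract}

\section*{Introduction}

Actions of cohomogeneity one are among the few sources of nonnegative sectional curvature other than quotients of Lie groups. Grove and Ziller \cite{GZ1} constructed invariant metrics of nonnegative curvature when both singular orbits have codimension two, and conjectured that this restriction is unnecessary. The conjecture was disproved in \cite{GVWZ}, and further obstructions were found by He \cite{He1} and by Verdiani and Ziller \cite{VZ1,VZ2}. The problem, raised in \cite{Z}, is therefore to describe the cohomogeneity one manifolds that do admit such a metric. It has been studied in low dimensions \cite{Ho,VZ2}, and it is solved when the principal isotropy representation has at most three summands \cite{He2}.

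Positive Euler characteristic is a natural place to look for an answer in all dimensions. In positive curvature, Verdiani \cite{V} showed that the even-dimensional examples are symmetric spaces of rank one. Frank \cite{F}, following Alekseevsky and Podest\'a \cite{AP}, tabulated the primitive actions of the classical simple groups with positive Euler characteristic. Nonnegative curvature was a motivation for that work, but the curvature of the inhomogeneous entries was not examined there. Our main result is the following rigidity theorem.

\begin{thm}\label{main}
Let $G$ be a compact connected semisimple Lie group with no factor of type $\Ff$. Suppose that $G$ acts almost effectively, primitively and with cohomogeneity one on a closed simply connected manifold $M$ with $\chi(M)>0$, and that both singular orbits have even codimension greater than two. Assume that $M$ is not one of the three $18$-dimensional manifolds in Table~\ref{open}.

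Then $M$ has a $G$-invariant metric of nonnegative sectional curvature if and only if it is equivalent to an entry of Table~\ref{good}. In particular, if such a metric exists, then $M$ is a biquotient.
\end{thm}

The theorem rules out several infinite families. In the next statement $\e_i$ are the usual coordinates, $\omega_i$ are the fundamental weights, and the principal isotropy group is the kernel of the character $\lambda$ of $K_-\cap K_+$.

\begin{thm}\label{examples}
None of the following manifolds has an invariant metric of nonnegative sectional curvature.
\begin{enumerate}
\item $G=\Sp(n)$, $K_-=\U(k)\Sp(n-k)$, $K_+=\U(k-1)\Sp(n-k+1)$, where $2\le k\le n$ and $\lambda=\omega_k\pm\omega_{k-1}$.
\item $G=\Spin(2n+1)$, with $K_-$ and $K_+$ the preimages of $\U(n)$ and $\U(n-1)\SO(3)$, where $n\ge3$ and $\lambda=\omega_{n-1}\pm\omega_n$.
\item $G=\Sp(n)$, $K_-=\U(n)$, and $K_+$ its conjugate by $\diag(1,\dots,1,j)$, where $n\ge4$ and $\lambda=\e_1+\dots+\e_{n-1}$.
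\end{enumerate}
\end{thm}

With the minus sign, the first two families are horospherical Fano manifolds studied by Pasquier \cite{Pa}; see also \cite{KP}. The first consists of the odd symplectic Grassmannians. We know of no earlier counterexample to the conjecture of Grove and Ziller with positive Euler characteristic. The method also settles one of the smallest entries in Frank's tables, which lies outside the range of Theorem~\ref{main}.

\begin{thm}\label{eight}
The simply connected $8$-dimensional $\SU(3)$-manifold with diagram $\SO(2)\subset\SO(3),T^2$ has no invariant metric of nonnegative sectional curvature.
\end{thm}

We do not decide the three manifolds of Table~\ref{open} or the actions of $\Ff$. We give no classification for nonprimitive actions, or when a singular orbit has odd codimension or codimension two.

As in \cite{GVWZ,He1}, the starting point is Wilking's theorem \cite{W}, which forces many action fields to be parallel along a normal geodesic. We then test the curvature on planes dual to commuting pairs in the Lie algebra, as in \cite{HT,ST}. The new ingredient is an obstruction that depends only on a pair of roots, one from each singular isotropy group, generating a system of type $B_2$ or $G_2$. Such pairs account for all the manifolds excluded by Theorem~\ref{main}.

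We do not rely on the tables in \cite{F}, and our findings differ from them in places. Family 3 does not appear there. Family 1 with the minus sign is identified there with $\Sp(n+1)/\U(k)\Sp(n-k+1)$, which has larger dimension.

Section 1 fixes notation, and Sections 2 and 3 contain the curvature arguments. Section 4 describes the division into cases, which is carried out in Sections 5--9. Theorem~\ref{eight} is proved in Section 10. The tables are collected in the appendix.

\section{Preliminaries}

\subsection{Diagrams and primitivity}

An invariant metric and a minimal geodesic $c:[0,\ell]\to M$ between the singular orbits determine a diagram $H\subset K_-,K_+\subset G$. Here $K_-$ and $K_+$ are the isotropy groups at $c(0)$ and $c(\ell)$. The group $K_\pm$ is transitive on the unit sphere of the normal space $V_\pm$, and $H$ is the stabilizer of $v_\pm=\dot c$.

The diagram determines $M$. It is determined by $M$ up to conjugation, exchange of $K_-$ and $K_+$, and replacement of one of them by its conjugate under an element of $N(H)_0$; see \cite{GWZ}. We call the last operation a \emph{twist}. The action is \emph{primitive} if $K_-$ and $K_+$ lie in no common proper subgroup, after any twist. Two manifolds are \emph{equivalent} if they are equivariantly diffeomorphic up to an automorphism of $G$.

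To construct a metric we may twist freely. An obstruction, however, must apply to the diagram determined by the given metric.

\subsection{The slice representations}

Assume the hypotheses of Theorem~\ref{main}, and take $G$ simply connected. All orbits are simply connected, so $H$ and $K_\pm$ are connected. The spheres $K_\pm/H$ have odd dimension. Hence $\chi(M)>0$ implies that $K_\pm$ have maximal rank and that $H$ has corank one.

Fix a maximal torus $T_H\subset H$ and maximal tori $T_\pm\subset K_\pm$ containing it. The torus $T_\pm$ rotates $v_\pm$ by a character with kernel $T_H$. If the centralizer of $T_H$ is a torus, then $T_-=T_+$. Otherwise it is $T_H\cdot\SU(2)_\rho$ for a root $\rho$, and $T_-,T_+$ are conjugate under $\SU(2)_\rho$. In both cases the two characters correspond up to sign, and we denote both by $\lambda$. The second case occurs exactly when $\lambda$ is proportional to a root.

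We write $\g_\gamma=\g_{-\gamma}$ for the real root space of $\gamma$. Two roots are \emph{strongly orthogonal} if their root spaces commute. Put
\[
R_\pm=\{\alpha:\ \alpha\text{ is a root of }K_\pm,\ \langle\lambda,\alpha^\vee\rangle=1\},
\]
and let $S_\pm$ be the product of the simple factors of $K_\pm$ that act nontrivially on $V_\pm$. The classification of transitive actions on spheres gives Table~\ref{slices}, from which we read off the following.

\begin{itemize}
\item Every root of $K_\pm$ belongs to $R_\pm\cup(-R_\pm)$ or is orthogonal to $\lambda$. Root spaces of the second kind lie in $\h$. Those of $R_\pm$ generate $S_\pm$, and $K_\pm=S_\pm H$.
\item In the first two rows, which we call \emph{complex type}, $\h$ is spanned by $\mathfrak t_H$ and the root spaces of the second kind.
\item In the other rows, which we call \emph{real type}, $R_\pm$ contains \emph{folded pairs}: strongly orthogonal roots $\gamma,\gamma'$ with $\gamma+\gamma'=2\lambda$. The algebra $\h$ meets $\g_\gamma+\g_{\gamma'}$ in a plane that projects onto both summands. There are no such pairs in complex type.
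\item A simple normal subgroup of $H$ that is not contained in $S_\pm$ acts trivially on $V_\pm$ and commutes with $S_\pm$.
\end{itemize}

In the first three rows we denote by $H_\pm\subset S_\pm\cap H$ the factor $\SU(n-1)$ or $\Sp(n-1)$. If $T_-=T_+$, then either $H_-=H_+$, or $H_-$ commutes with $S_+$ and $H_+$ with $S_-$.

\begin{lem}\label{generate}
The group $G$ is generated by $S_-$ and $S_+$.
\end{lem}
\begin{proof}
They generate a semisimple subgroup $S$ normalized by $H$, and $G=SH$ by primitivity. Since $G/S$ is semisimple, it is the image of the simple factors of $H$. A simple factor not contained in $S$ commutes with $S_\pm$ and is therefore normal in $G$. This is impossible for an almost effective action.
\end{proof}

\subsection{Invariant metrics}

This subsection and Section 2 apply to any cohomogeneity one manifold. Let $Q$ be a bi-invariant inner product on $\g$ and put $\m=\h^\perp$. Identify $x\in\m$ with its action field $x^*$ along $c$. The metric on the orbit through $c(t)$ is $Q(P_t\,\cdot,\cdot)$. We put $\psi_t=P_t^{-1}$ on $\m$ and extend $P_t$ by zero on $\h$. Both operators commute with $\Ad(H)$. Set
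\[
B(x,y)=\tfrac12([x,Py]+[y,Px])\in\m .
\]
The connection of the orbit is $\nabla_xy=-\frac12[x,y]_\m+\psi B(x,y)$, and $\nabla_{\dot c}x^*=\frac12\psi P'x$. We use the following formulas from \cite{Pu,GZ2}:
\begin{align}
R(x,y,y,x)={}&\tfrac12Q([Px,y]+[x,Py],[x,y])-\tfrac34Q(P[x,y],[x,y])\notag\\
&+Q(B(x,y),\psi B(x,y))-Q(B(x,x),\psi B(y,y))\label{gauss}\\
&+\tfrac14Q(P'x,y)^2-\tfrac14Q(P'x,x)Q(P'y,y),\notag\\
R(\psi X,\dot c,\dot c,\psi X)={}&\tfrac12Q(\psi''X,X)-\tfrac34Q(P\psi'X,\psi'X).\label{radial}
\end{align}
In nonnegative curvature $Q(\psi_tX,X)$ is thus convex, and $\psi'X=0$ on any interval where this function is constant; compare \cite{VZ1}.

\begin{lem}\label{limit}
The form $Q(\psi_t\,\cdot,\cdot)$ on $\fk_-^\perp$ is the restriction to the ray through $v_-$ of a smooth $K_-$-equivariant function defined near $0\in V_-$. In particular, its limit $\psi^-$ at $t=0$ is $\Ad(K_-)$-invariant. For $0\ne Z\in\fk_-\cap\m$ we have $Q(\psi_tZ,Z)\to\infty$ as $t\to0$. The same holds at $t=\ell$, with limit $\psi^+$.
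\end{lem}
\begin{proof}
View $Z\in\fk_-^\perp$ as a covector on $G/K_-$ and pull it back by the tubular projection. This gives a smooth covector field along the slice whose squared norm at $c(t)$ is $Q(\psi_tZ,Z)$. The claim on $\fk_-\cap\m$ follows from $Q(\psi Z,Z)Q(PZ,Z)\ge|Z|^4$.
\end{proof}

\begin{lem}\label{wilking}
Suppose that $\sec\ge0$, and let $\mathfrak v$ be the sum of the isotropy algebras along the complete geodesic $c$. Then $\psi_t|_{\mathfrak v^\perp}$ does not depend on $t$.
\end{lem}
\begin{proof}
The action fields form a self-adjoint family of normal Jacobi fields of dimension $\dim M-1$. By \cite[Corollary 10]{W}, such a family is the direct sum of the span of the fields that vanish somewhere and the space of parallel fields. If $y^*$ is parallel, then $P_ty$ is constant, and it is orthogonal to $\mathfrak v$. By dimension, these elements fill $\mathfrak v^\perp$.
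\end{proof}

\section{Two inequalities}

In this section the metric has nonnegative curvature.

\begin{lem}\label{first}
Let $X=X_0+X_1$ and $Y=Y_0+Y_1$ be commuting elements of $\m$, with $X_0,Y_0$ linearly independent and orthogonal to $X_1,Y_1$. Suppose that on an interval, $\psi$ fixes $X_1,Y_1$ and multiplies $X_0,Y_0$ by $1+D(t)$. Suppose also that $D$ is bounded there, and that $\psi$ is bounded as a quadratic form on the span of
\[
[X_0,X_1],\qquad[Y_0,Y_1],\qquad[X_0,Y_1]+[Y_0,X_1].
\]
Then $|D'|\le C|D|$ on this interval, for some constant $C$.
\end{lem}
\begin{proof}
Apply \eqref{gauss} to $x=\psi X$ and $y=\psi Y$. Since $[X,Y]=0$, the first term is $O(D^2)$, and the second is nonpositive. The values of $B$ are constant multiples of $D$ times the three displayed vectors, so the second line is $O(D^2)$. The last line equals $-\frac14D'^2|X_0\wedge Y_0|^2$.
\end{proof}

Our commuting pairs come from Kostant's cyclic elements \cite{Kos}. Call three roots $\gamma_0,\gamma_1,\gamma_2$ a \emph{cycle} if they satisfy a linear relation with positive coefficients and no difference of two of them is a root. Complex root vectors $E_i$ can then be scaled so that $\sum[E_i,\bar E_i]=0$. The real and imaginary parts $X,Y$ of $\sum E_i$ commute, and their components $X_0,Y_0$ form a basis of $\g_{\gamma_0}$. The three vectors in Lemma~\ref{first} lie in $\g_{\gamma_0+\gamma_1}+\g_{\gamma_0+\gamma_2}$.

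\begin{lem}\label{second}
Let $X,Z\in\m$, and suppose that $\psi'X=0$ and $Q(\psi''X,X)=0$ at some time $t$. At that time put $x=\psi X$, $z=\psi Z$ and
\[
N=P'\big(\tfrac32[x,z]-\psi B(x,z)\big)+P[x,\psi'Z]-[X,\psi'Z].
\]
Then for all $y\in\m$,
\[
Q(N,y)^2\le4\,R(y,\dot c,\dot c,y)\,R(x,z,z,x).
\]
\end{lem}
\begin{proof}
By \eqref{radial}, the plane spanned by $x$ and $\dot c$ has curvature zero, which is a minimum. The second variation along the planes spanned by $x+sy$ and $\dot c+sz$ gives
\[
R(y,\dot c,\dot c,y)+R(x,z,z,x)+2m\ge0,\qquad m=R(x,\dot c,z,y)+R(x,z,\dot c,y).
\]
Rescaling $y$ yields $m^2\le R(y,\dot c,\dot c,y)R(x,z,z,x)$.

The second fundamental form $b=\frac12Q(P'\cdot,\cdot)$ is invariant, so for action fields $(\nabla_ub)(v,w)=-b(\nabla_vu,w)-b(v,\nabla_wu)$. Since $b(x,\cdot)=0$, the Codazzi equation gives
\[
\pm m=b(y,\nabla_zx-2\nabla_xz)+b(z,\nabla_xy+\nabla_yx).
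\]
Here $\nabla_zx-2\nabla_xz=\frac32[x,z]_\m-\psi B(x,z)$. The last term equals
\[
-\tfrac12Q(\psi'Z,[x,Py]+[y,X])=\tfrac12Q(P[x,\psi'Z]-[X,\psi'Z],y).
\]
Hence $\pm2m=Q(N,y)$.
\end{proof}

\section{The obstruction}

We return to the setting of Section 1.2, but do not use primitivity. Suppose that the diagram has a \emph{common torus} $T=T_-=T_+$, and choose the same sign of $\lambda$ on both sides.

\begin{defin}
Roots $\alpha\in R_-\setminus R_+$ and $\beta\in R_+\setminus R_-$ form a \emph{bad pair} if the roots of $G$ in $\Z\alpha+\Z\beta$ form a system $\Phi'$ of type $B_2$ or $G_2$. A bad pair of type $B_2$ is \emph{separated} if
\begin{enumerate}
\item no root in $R_-\cup R_+$ other than $\alpha$ agrees with $\pm\alpha$ on $T_H$, and likewise for $\beta$;
\item no root in $\Phi'\setminus\{\pm\alpha,\pm\beta\}$ vanishes on $T_H$ or agrees on $T_H$ with a root in $R_-\cap R_+$.
\end{enumerate}
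\end{defin}

For a bad pair of type $B_2$, the only roots of $K_-$ in $\Phi'$ are $\pm\alpha$, and similarly for $K_+$. Indeed, a larger closed subsystem not containing $\beta$ must consist of the long roots. The second long root is then $2\beta\mp\alpha$, and its coroot takes the value $0$ or $2$ on $\lambda$. The value $2$ does not occur in Table~\ref{slices}. The value $0$ would make it a root of $H$, and then $K_+$ would contain $\g_\alpha$.

Now suppose that the diagram comes from a metric with $\sec\ge0$. By Lemma~\ref{limit}, $\psi^\pm$ acts on each root space $\g_\gamma\subset\fk_\pm^\perp$ by a scalar $c^\pm_\gamma$. These scalars are constant along strings in the direction of any root of $K_\pm$.

\begin{lem}\label{diagonal}
If $\gamma$ is a root of neither $K_-$ nor $K_+$, then $c_\gamma^-=c_\gamma^+=:c_\gamma$. For $X\in\g_\gamma$, the vector $\psi_tX-c_\gamma X$ is constant and lies in $\fk_-\cap\fk_+$.
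\end{lem}
\begin{proof}
An element $w\in T$ with $\lambda(w)=-1$ reverses $c$ at both $c(0)$ and $c(\ell)$, and it normalizes $K_\pm$. So $\mathfrak v=\fk_-+\fk_+$ in Lemma~\ref{wilking}, and $\psi_tX$ is constant. Its inner products with $\fk_-^\perp$ and $\fk_+^\perp$ can be computed in the limits $t\to0$ and $t\to\ell$.
\end{proof}

For a separated pair, condition 2 now shows that $\psi_t=c_\gamma$ on $\g_\gamma$ for all $\gamma\in\Phi'\setminus\{\pm\alpha,\pm\beta\}$. By the symmetry of $\psi_t$ and Lemma~\ref{diagonal}, $\psi_t$ maps $\g_\alpha$ and $\g_\beta$ into $\fk_-+\fk_+$. Condition 1 then shows that it acts on each of them by a scalar. There is one exception: if $\beta=2\lambda$, we know only that $\psi_t\g_\beta\subset\g_\beta+\mathfrak t$, and similarly for $\alpha$.

\begin{prop}\label{obstruction}
Suppose that the diagram of an invariant metric has a common torus and a separated bad pair. Assume that $\lambda$ is not proportional to a root, or that the pair consists of a short root and the long root $2\lambda$. Then the metric has some negative sectional curvature.
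\end{prop}
\begin{proof}
Assume that $\sec\ge0$, and let $X_0$ span $\mathfrak t\cap\m$.

\medskip
\emph{Case 1: the roots have different lengths.} After exchanging the ends we may assume that $\alpha$ is short. Replacing $\beta$ by $-\beta$ if necessary, the positive roots of $\Phi'$ are $\alpha,\beta,\beta+\alpha,\beta+2\alpha$. Scale $Q$ so that $\psi^-=1$ on the $\alpha$-string through $\beta$. Then $\psi_t=1$ on $\g_{\beta+\alpha}+\g_{\beta+2\alpha}$.

Write $P_t=p(t)$ on $\g_\alpha$. Near $t=0$, $p$ is comparable to $t^2$. The $\beta$-string through $\alpha$ gives $p(\ell)=1$. Let $t_1\le\ell$ be the first time with $p=1$. For $Z_\beta\in\g_\beta$ write
\[
\psi_tZ_\beta=Z_\beta+\Delta_tZ_\beta+\mu_t(Z_\beta)X_0,\qquad\Delta_tZ_\beta\in\g_\beta .
\]
Either $\Delta_t$ is a scalar, or $\beta=2\lambda$ and the element $w$ above acts trivially on $\g_\beta$. In both cases Lemma~\ref{limit} shows that $\Delta_t$ is smooth and even at $0$. Thus $\Delta_t=O(t^2)$.

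Fix $0\ne X\in\g_{\beta+\alpha}$. The map $\operatorname{ad}X$ takes each of $\g_\beta$ and $\g_{\beta+2\alpha}$ isomorphically to $\g_\alpha$. So any $Z_\beta$ can be completed to an element $Z\in\g_\beta+\g_{\beta+2\alpha}$ that commutes with $X$. We have $x=X$ and $B(x,z)=-\frac12[X,z]$. The vector $[X,z]$ is the sum of
\[
u(t)=[X,\Delta_tZ_\beta]\in\g_\alpha
\]
and a vector in $\g_{\beta+\alpha}$, where $P=1$. Therefore
\[
R(x,z,z,x)=\frac{(1-p)(1+3p)}{4p}|u|^2,\qquad N=(p-1)u'+\frac{p'(1+3p)}{2p}u .
\]
For $y\in\g_\alpha$ we have $R(y,\dot c,\dot c,y)\le Cp|y|^2$, since $M$ is compact. Lemma~\ref{second} gives $|N|\le C|u|$ on $(0,t_1)$, with a new constant $C$.

Put $U=(1-p)^2p^{-1/2}u$. Then $U'=-(1-p)p^{-1/2}N$, so
\[
|U'|\le\frac{C}{1-p}|U|.
\]
Moreover $U=O(t)$ at $0$. Gronwall's inequality gives $U=0$, and hence $\Delta=0$ on $(0,t_1)$. By Lemma~\ref{limit} this forces $t_1<\ell$.

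We claim that also $\mu=0$ on $(0,t_1)$. By \eqref{radial}, $\psi'Z_\beta=0$ there, so $Z_\beta+\mu(Z_\beta)X_0$ has a parallel action field. At $c(0)$ this gives
\[
\langle\nabla_{v_-}Z_\beta^*,X_0v_-\rangle+\mu(Z_\beta)|X_0v_-|^2=0.
\]
The first term is the value of the two-form $\nabla Z_\beta^*$ on a plane that $T$ rotates. It is thus a $T$-invariant linear function of $Z_\beta$, and so it vanishes. This proves the claim.

Now $\psi=1$ on $\g_\beta+\g_{\beta+2\alpha}$ for $t\le t_1$. Apply Lemma~\ref{first} to the cycle $\alpha,\beta,-\beta-2\alpha$ on $[t_1/2,t_1]$, with $D=p^{-1}-1$. Since $D(t_1)=0$, it gives $D=0$ on this interval. This contradicts the choice of $t_1$.

\medskip
\emph{Case 2: $\alpha$ and $\beta$ are orthogonal short roots.} The strings through $\alpha$ and $\beta$ allow us to scale $Q$ so that $\psi_t=1$ on $\fp=\g_{\alpha+\beta}+\g_{\alpha-\beta}$, and
\[
\psi_t=a(t)\text{ on }\g_\alpha,\qquad\psi_t=b(t)\text{ on }\g_\beta,\qquad a(\ell)=b(0)=1.
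\]
Since $\lambda$ is not proportional to a root, $\psi_tX_0=(1+\Gamma(t))X_0$ for a function $\Gamma$.

Lemma~\ref{first} for the cycle $\beta,\alpha-\beta,-\alpha-\beta$ shows that $b-1$ has no zero in $(0,\ell)$, because $b\to\infty$ at $\ell$. Thus $b>1$, and $b'>0$ by convexity. Likewise $a>1$ and $a'<0$ on $(0,\ell)$. There is a time $t_0\in(0,\ell)$ with $a(t_0)=b(t_0)$.

Choose any nonzero $Z_\alpha\in\g_\alpha$ and $Z_\beta\in\g_\beta$, and put $Z=Z_\alpha+Z_\beta$. The vectors $u_\alpha=[X_0,Z_\alpha]$ and $u_\beta=[X_0,Z_\beta]$ are nonzero. In $\mathfrak{so}(5)$, the space $\fp$ acts on $\g_\alpha\oplus\g_\beta$ by the maps $(z_1,z_2)\mapsto(Az_2,-A^tz_1)$, with $A$ arbitrary. Since $u_\alpha\perp Z_\alpha$ and $u_\beta\perp Z_\beta$, there is an $X_1\in\fp$ with
\[
[X_1,Z_\beta]=-u_\alpha,\qquad[X_1,Z_\alpha]=-u_\beta .
\]
Then $X=X_0+X_1$ commutes with $Z$. With $d=a-b$ we have
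\begin{gather*}
[X,z]=d(u_\alpha-u_\beta),\qquad[x,Z]=\Gamma(u_\alpha+u_\beta),\\
[x,z]=d(u_\alpha-u_\beta)+\Gamma(au_\alpha+bu_\beta),\\
B(x,x)=\Gamma[X_0,X_1],\qquad B(z,z)=d[Z_\alpha,Z_\beta].
\end{gather*}
The Jacobi identity gives $Q([X_0,X_1],[Z_\alpha,Z_\beta])=|u_\beta|^2-|u_\alpha|^2$. On substitution in \eqref{gauss}, the terms in $\Gamma^2$ and $\Gamma d$ cancel. Writing $k(s)=\frac14(s+2-3/s)$, we obtain
\begin{equation}\label{cross}
\begin{split}
R(x,z,z,x)={}&d^2\big(k(a)|u_\alpha|^2+k(b)|u_\beta|^2\big)\\
&-\tfrac14\Gamma'|X_0|^2\big(a'|Z_\alpha|^2+b'|Z_\beta|^2\big).
\end{split}
\end{equation}
The last bracket takes both signs at $t_0$ as the lengths of $Z_\alpha,Z_\beta$ vary. Nonnegativity therefore gives $|\Gamma'(t)|\le C(t-t_0)^2$ near $t_0$. Hence $\Gamma'(t_0)=\Gamma''(t_0)=0$.

Lemma~\ref{second} now applies at $t_0$, where \eqref{cross} vanishes. It gives $N=0$. But at $t_0$, with $u=u_\alpha+u_\beta$,
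\begin{align*}
N&=-\frac{\Gamma}{a}\psi'u+\frac1a\big([X,\psi'Z]+\Gamma\psi'u\big)-[X,\psi'Z]\\
&=\Big(\frac1a-1\Big)(a'-b')(u_\alpha-u_\beta)\ne0 .\qedhere
\end{align*}
\end{proof}

\section{The general procedure}

We now start the proof of Theorem~\ref{main}. Each entry of Table~\ref{good} is a quotient of a compact Lie group with a bi-invariant metric, and $G$ acts by induced isometries. So all entries have invariant metrics of nonnegative curvature.

For the converse, suppose first that $\lambda$ is proportional to a root $\rho$. All roots in $R_\pm$ then belong to the simple factor containing $\rho$, so $G$ is simple by Lemma~\ref{generate}. As $\lambda$ is a weight and takes the value $1$ on some coroot, we may assume $\lambda=\rho$ or $\lambda=\rho/2$. The latter is a weight only for a long root of $\Sp(n)$. Counting all roots as long in the simply laced case, there are four possibilities:
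\begin{itemize}
\item[(A)] $\lambda$ is not proportional to a root;
\item[(B)] $\lambda$ is a long root;
\item[(C)] $G=\Sp(n)$ and $\lambda=\e_1$;
\item[(D)] $\lambda$ is a short root.
\end{itemize}

In case (A) every diagram has a common torus. In cases (B) and (C) there are no folded pairs, since $2\lambda$ is too long in (B) and is a root in (C). A root orthogonal to a long root is strongly orthogonal to it. Hence $\SU(2)_\rho$ centralizes $H$, and a twist produces a common torus.

Section 5 shows that in these three cases $M$ is in Table~\ref{good} unless there is a bad pair. Section 6 treats the bad pairs of type $B_2$. Case (D) is handled in Sections 7--9, the last of which also treats the bad pairs of type $G_2$.

\section{Diagrams with a common torus}

\begin{prop}\label{common}
Suppose that the diagram has a common torus and that $\lambda$ is not a short root. Then one of the following holds.
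\begin{enumerate}
\item $M$ is in rows 1--5 of Table~\ref{good}.
\item Both slices have complex type, $R_-\cap R_+=\emptyset$, and there is a bad pair.
\item $G=\Spin(9)$, $\lambda=\frac12(1,1,1,1)$, and
\[
R_-=\{\e_1,\e_2,\e_1+\e_2,\e_3+\e_4\},\qquad R_+=\{\e_3,\e_4,\e_1+\e_2,\e_3+\e_4\}.
\]
\end{enumerate}
\end{prop}
\begin{proof}
If one of $S_\pm$ contains the other, then $G$ has a fixed point by Lemma~\ref{generate}. In that case $M$ is a rank one symmetric space with a linear action \cite{Ho}. We exclude this from now on. Since $\fk_\pm$ are $T$-invariant and contain $\h$, the two sides have the same folded pairs. In particular they have the same type.

\medskip
\emph{Complex type with $R_-\cap R_+\ne\emptyset$.} The Weyl group of $H$ preserves $R_\pm$. It is transitive on $R_\pm$ for $\SU(n)$, and on the short roots in $R_\pm$ for $\Sp(n)$. In each case this orbit generates $S_\pm$. So $S_-=\Sp(n)$ and $S_+=\Sp(m)$ share only the long root $\gamma$ of $R_\pm$. The other roots in $R_\pm$ are $(\gamma+\delta)/2$, with $\delta$ a long root of $H_\pm$. Hence $H_-\ne H_+$.

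A short root in $R_-$ and one in $R_+$ have positive inner product, so their difference is a root. Thus $G$ has rank $r=n+m-1\ge3$ and its roots contain a system $C_r$. As $\Ff$ is excluded, $G=\Sp(r)$. We obtain
\[
\Sp(n-1)\Sp(m-1)\subset\Sp(n)\Sp(m-1),\ \Sp(n-1)\Sp(m),
\]
which is the diagram of $\Gr_n(\HH^{n+m})$.

\medskip
\emph{Real type.} Suppose that there are at least two folded pairs. They generate $S_\pm$, unless $S_\pm=\Spin(9)$, in which case they generate $\Spin(8)$. So $S_\pm$ are two different groups $\Spin(9)$ containing one $\Spin(8)$. Then $G=\Ff$, which is excluded.

So there is one folded pair $\gamma,\gamma'$, and $S_-=\Sp(n)\Sp(1)$, $S_+=\Sp(m)\Sp(1)$ with $n,m\ge2$. If $\gamma$ belongs to both $\Sp(n)$ and $\Sp(m)$, the previous argument gives $G=\Sp(n+m-1)\times\Sp(1)$ acting on $\Gr_n(\HH^{n+m})$.

Otherwise let $\gamma$ belong to $\Sp(n)$ and $\gamma'$ to $\Sp(m)$. If $H_-=H_+$, then
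\begin{equation}\label{shortroot}
\lambda=\tfrac12(\gamma+\delta)+\tfrac12(\gamma'-\delta)
\end{equation}
is the sum of two short roots at an obtuse angle. It is then a short root, contrary to assumption. So $H_-\ne H_+$, and the roots of $\Sp(n)$ are orthogonal to those of $\Sp(m)$.

If these two groups commute, then $M=\HH P^{n+m-1}$. If not, $G$ is simple and has two mutually orthogonal subsystems $C_n,C_m$ that are not strongly orthogonal. This cannot happen in type $C$. In type $B$ it forces $n=m=2$, which is case 3.

\medskip
\emph{Complex type with $R_-\cap R_+=\emptyset$ and no bad pair.} Any $\alpha\in R_-$ and $\beta\in R_+$ are now strongly orthogonal, or have equal length and generate a system $A_2$.

Suppose that $S_-=\Sp(n)$ with $n\ge2$, and let $\gamma\in R_-$ be the long root. Let $\beta\in R_+$ be orthogonal to the roots of $H_-$. Then $\beta\perp\gamma$, since otherwise $\beta$ would be nonorthogonal to roots of both lengths in $R_-$. So $S_\pm$ commute unless $H_-=H_+$.

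If $H_-=H_+$, then $S_+$ is $\Sp(n)$, or $n=2$ and $S_+=\SU(3)$. In the latter case the roots of $S_+$ are long, and each one in $R_+$ is nonorthogonal to a short root in $R_-$. This gives a bad pair. In the former case the long root $\gamma'\in R_+$ is orthogonal to $\gamma$. By Lemma~\ref{generate}, $\lambda=(\gamma+\gamma')/2$, which is excluded by \eqref{shortroot}.

It remains to consider two special unitary groups that do not commute. We use the fact that linearly independent roots, no difference of which is a root, are the simple roots of the subalgebra they generate.

If $H_-\ne H_+$, or if both are trivial, choose $\alpha\in R_-$ and $\beta\in\pm R_+$ at an obtuse angle. Together with suitable simple roots of $H_-$ and $H_+$ they form a diagram of type $A$, in which $\alpha$ and $\beta$ are adjacent.

If $H_-=H_+=\SU(n-1)$ with $n\ge3$, let $\delta_1,\dots,\delta_{n-2}$ be its simple roots. Extend them to simple systems of $S_-$ and $S_+$ by roots $\alpha$ and $\beta$ attached to $\delta_1$.
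\begin{itemize}
\item If $\alpha\perp\beta$, we obtain the diagram $D_n$.
\item If their angle is acute, replace $\beta$ by $-(\beta+\delta_1+\dots+\delta_{n-2})$. We obtain the diagram $A_n$, with $\alpha,\beta$ at its ends.
\item If their angle is obtuse, then $\alpha+\beta+\delta_1=0$. This contradicts $R_-\cap R_+=\emptyset$.
\end{itemize}

In all these cases, including the commuting one, the simple roots of $G$ are $\alpha$, $\beta$ and those of $H$. Also $\pm\lambda=\omega_\alpha\pm\omega_\beta$. The sum of the two corresponding fundamental representations is the restriction of an irreducible representation of a larger group $\hat G$:
\[
\begin{array}{lll}
G&\text{representation}&\hat G\\\hline
S_-\times S_+&\C^a\oplus\C^b&\SU(a+b)\\
\SU(n)&\Lambda^{k-1}\C^n\oplus\Lambda^k\C^n&\SU(n+1)\\
\SU(n+1)&\C^{n+1}\oplus(\C^{n+1})^*&\SO(2n+2)\\
\Spin(2n)&\text{the two half-spin representations}&\Spin(2n+2)
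\end{array}
\]
Let $E$ be the $\hat G$-orbit of a unit highest weight vector. It consists of the points $g(\cos t\,u_\alpha,\sin t\,u_\beta)$, where $g\in G$ and $u_\alpha,u_\beta$ are unit highest weight vectors for $G$.

The torus of unit scalars on the two summands preserves $E$. It is generated by a circle in $\hat G$ centralizing $G$ and the fibre circle of $E\to\mathbb P(E)$. So it acts by left and right translations. Its subgroups $\{(z,z)\}$ and $\{(z,\bar z)\}$ act freely.

In the two quotients, the isotropy groups along the above curve are $K_-$, $K_+$ and the kernel of $\omega_\alpha\mp\omega_\beta$ on $K_-\cap K_+$. Thus $M$ is one of these quotients, which lie in rows 1--4.
\end{proof}

\section{Bad pairs of type $B_2$}

We show that cases 2 and 3 of Proposition~\ref{common} are obstructed, apart from two manifolds in Table~\ref{open}. In both cases $G$ is simple and not simply laced. We postpone $\Gt$ to Section 9, so $G$ has type $B_n$ or $C_n$.

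\medskip
\emph{Case (A).} Suppose that distinct roots $\gamma,\gamma'\in R_-\cup R_+$ agree up to sign on $T_H$. Then $\gamma\pm\gamma'=m\lambda$ for an integer $m\ne0$. Recall that $2Q(\lambda,\gamma)=|\gamma|^2$, and likewise for $\gamma'$.

With the minus sign, the inner product with $\gamma+\gamma'$ gives
\[
|\gamma|^2-|\gamma'|^2=\tfrac m2(|\gamma|^2+|\gamma'|^2).
\]
Thus $|m|\le2/3$, which is impossible. With the plus sign,
\[
m=2+\langle\gamma',\gamma^\vee\rangle=2+\langle\gamma,\gamma'^\vee\rangle\in\{1,2,3\}.
\]
If $m=1$, then $\lambda$ is a root. If $m=3$, then $\gamma+\gamma'$ has a coordinate $\pm1$, so $\lambda$ is not a weight. If $m=2$, the two roots are orthogonal. Their half-sum is a weight not proportional to a root only in types $B_3$ and $B_4$, where we may assume $\lambda=\frac12(1,\dots,1)$.

Outside these two situations every bad pair is separated, since $R_-\cap R_+=\emptyset$.

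In type $B_4$, both $\gamma$ and $\gamma'$ are long. In case 3 of Proposition~\ref{common}, the pair $\e_1,\e_3$ is separated by inspection. In case 2, a pair can fail to be separated only if it contains a long root. Say the pair is $\e_1+\e_2\in R_-$, $\e_1\in R_+$, and $\e_3+\e_4\in R_-\cup R_+$. But $\e_3+\e_4$ is strongly orthogonal to both roots of the pair, which Table~\ref{slices} does not allow in complex type.

In type $B_3$, we may assume that $\e_1+\e_2$ and $\e_3$ lie in $R_-\cup R_+$. They lie on different sides, for the same reason. Since $G$ has rank three, $H$ has a root $\e_i-\e_j$. It has only one pair of roots, as otherwise all three $\e_i$ would lie on one side. If this root is $\e_1-\e_2$, the two sides are $\{\e_3\}$ and $\{\e_1,\e_2,\e_1+\e_2\}$. If it is $\e_2-\e_3$, they are $\{\e_1+\e_2,\e_1+\e_3\}$ and $\{\e_2,\e_3,\e_2+\e_3\}$. The root $\e_1-\e_3$ is symmetric to this. These are the first two rows of Table~\ref{open}.

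In all other instances of case (A), Proposition~\ref{obstruction} applies.

\medskip
\emph{Case (B).} All roots in $R_\pm$ are long, so there is no bad pair.

\medskip
\emph{Case (C).} Here $R_\pm\subset\{\e_1\pm\e_j,2\e_1\}$, and $\rho=2\e_1$. Suppose that the bad pair is $\e_1+\e_j,\e_1-\e_j$. Since $R_-\cap R_+=\emptyset$, both $S_\pm$ are special unitary groups. Then $R_\pm$ are the orbits of these two roots under the Weyl group of $H$. The Weyl element of $\SU(2)_\rho$ centralizes $H$ and takes $K_-$ to $K_+$. This contradicts primitivity.

So we may assume that the pair is $\e_1-\e_j\in R_-$, $2\e_1\in R_+$. Then $\SU(2)_\rho\subset K_+$. Every twist by $\SU(2)_\rho$ is therefore a conjugation of the whole diagram, and the diagram of any invariant metric has this form. The only other root that agrees with $\pm(\e_1-\e_j)$ on $T_H$ is $\pm(\e_1+\e_j)$, which belongs to neither $K_-$ nor $K_+$. So the pair is separated, and Proposition~\ref{obstruction} applies.

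\begin{proof}[Proof of Theorem~\ref{examples}]
Each family has complex slices and $R_-\cap R_+=\emptyset$. Up to signs, bad pairs are given by
\[
(\e_{k-1}-\e_k,\,2\e_k),\qquad(\e_{n-1}-\e_n,\,\e_n),\qquad(\e_1-\e_n,\,\e_1+\e_n)
\]
respectively. Family 1 with the minus sign is the situation of the preceding paragraph. In all other cases $\lambda$ is not proportional to a root, and no two roots of $R_-\cup R_+$ have sum $2\lambda$. The pair is therefore separated, and Proposition~\ref{obstruction} applies.
\end{proof}

\section{$G=\Spin(2n+1)$}

Let $n\ge2$ and $\lambda=\e_1$. We claim that $M$ is in row 6 of Table~\ref{good}.

We have $R_\pm\subset\{\e_1\pm\e_j\}$. So $V_\pm$ can be identified with a subspace of $\R^{2n+1}$ on which $K_\pm$ acts as a group $L_\pm$ equal to $\U(k_\pm)$ or $\SO(2k_\pm)$, with $k_\pm\ge2$. The group $S_\pm$ acts trivially on $V_\pm^\perp$. By Lemma~\ref{generate}, $V_-+V_+=\R^{2n+1}$ after every twist.

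Let $F\subset\R^{2n+1}$ be the fixed space of $H$. It contains $v_\pm$, and $\SO(F)$ centralizes $H$. After a twist we may assume $v_-=\pm v_+=v$. As an $H$-module, $V_\pm$ is $\R v\oplus U_\pm$ in the orthogonal case and $\C v\oplus U_\pm$ in the unitary case, with $U_\pm$ nontrivial and irreducible. The nonzero weights of $T_H$ on $\R^{2n+1}$ have multiplicity one. Hence $U_-$ and $U_+$ are equal or orthogonal.

If both $L_\pm$ were unitary, a further twist would make the two planes $\C v$ equal. Then $V_-+V_+$ would have even dimension. The same would happen if both were orthogonal and $U_-=U_+$. If one is unitary and the other orthogonal, then $U_-\ne U_+$ by parity of dimension.

Thus $V_-$ and $V_+$ meet orthogonally along $\R v$, and $n=k_-+k_+-1$. The group $H$ lies in $(L_-)_v\times(L_+)_v$, has the same rank, and contains its semisimple part. So the diagram is the preimage of
\[
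(L_-)_v\times(L_+)_v\ \subset\ L_-\times(L_+)_v,\ \ (L_-)_v\times L_+ .
\]
This is the action of $\SO(2n+1)$ on $\SO(2n+2)/(L_-\times L_+)$.

\section{$G=\Sp(n)$}

Let $n\ge3$ and $\lambda=\rho=\e_1+\e_2$. We claim that $M$ is $\Gr_3(\C^{2n})$ or the last entry of Table~\ref{open}.

The roots available for $R_\pm$ are $2\e_i$ and $\e_i\pm\e_j$, with $i\le2<j$. The only possible folded pair is $2\e_1,2\e_2$. Hence $H\subset\Sp(2)\Sp(n-2)$, and Table~\ref{slices} leaves three possibilities for each side.
\begin{itemize}
\item[(a)] The type is complex and $\e_1-\e_2$ is not a root of $K_\pm$. Then $R_\pm$ involves only one of the indices $1,2$.
\item[(b)] The type is complex and $\e_1-\e_2$ is a root of $H$. Then $S_\pm=\SU(3)$, and $R_\pm=\{\e_1+\e_j,\e_2+\e_j\}$ up to the sign of $\e_j$.
\item[(c)] The type is real, and $S_\pm=\Sp(m)\Sp(1)$.
\end{itemize}
The group $H$ contains a simple subgroup $A$ of $\Sp(2)$ in (b) and (c), but not in (a).

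Suppose that both sides are of kind (a). Then $\SU(2)_\rho$ centralizes $H$. We twist to a common torus, and use the Weyl element of $\rho$ to make both $R_\pm$ avoid the index $2$. This contradicts primitivity.

Otherwise $A=\Sp(1)$ acts on $\HH^2=\HH\otimes\R^2$ through the first factor. Its centralizer in $\Sp(2)$ has identity component $C=\SO(2)$, which centralizes $H$. In kind (b) we have $T_\pm=T_HC$. In kind (c), the torus $T_\pm$ and the factor $\Sp(1)$ are determined by an ordered splitting of $\R^2$ into orthogonal lines. The group $C$ permutes these splittings transitively.

If both sides are of kind (c), a twist makes the splittings equal. Then $S_\pm\subset\Sp(n-1)\Sp(1)$, contradicting primitivity.

If both are of kind (b), then $S_\pm$ generate $G$ only when $n=3$ and the two signs of $\e_3$ are opposite. This is the last row of Table~\ref{open}.

Finally let $K_-$ be of kind (b), with $j=3$, and $K_+$ of kind (c). The group $H_+=\Sp(m-1)$ commutes with $S_-$. By Lemma~\ref{generate}, $n=m+2$ and $H=A\cdot\U(1)\cdot\Sp(n-3)$. The choices for $K_+$ are conjugate under $C$. The two signs of $\e_3$ in $R_-$ are exchanged by the element $j$ in the third coordinate, which normalizes $H$ and $K_+$. So there is only one such manifold.

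It is realized by the cohomogeneity one action on $\Gr_3(\C^{2n})$; see \cite{Ko}. Indeed, the isotropic $3$-planes form an orbit with isotropy $\U(3)\Sp(n-3)$ and slice $\Lambda^2\C^3$, which is of kind (b). The $3$-planes containing a quaternionic line have isotropy $\Sp(1)\U(1)\Sp(n-2)$ and codimension $4(n-2)$, which is of kind (c).

\section{$G=\Gt$}

We claim that the only nonnegatively curved manifold arising from case (D), or from a bad pair, is the Grassmannian of oriented $3$-planes in $\R^7$.

\medskip
\emph{Case (D).} The roots available for $R_\pm$ are two short roots at $60^\circ$ to $\lambda=\rho$ and two long roots at $30^\circ$. The reflection in $\rho$, followed by a change of sign, exchanges the members of each pair.

In complex type, $H$ is $T_H$ or the $\SU(2)$ of the long root orthogonal to $\rho$. In both cases $\SU(2)_\rho$ centralizes $H$. If $H=T_H$, then $R_\pm$ are single roots, and a twist makes them equal or strongly orthogonal. If $H=\SU(2)$, then $S_\pm=\SU(3)$, and a twist makes them equal. Neither case is primitive.

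So both sides have real type, $K_\pm\cong\SO(4)$, and $H=\SO(3)$ acts on $\R^7$ as $\R\oplus(\R^3\otimes\C)$. Its centralizer preserves the fixed line, and is the symmetric group on three letters. The groups $K_\pm$ are the centralizers of two distinct involutions in it, and all such pairs are conjugate. So there is only one manifold. It is the oriented Grassmannian \cite{Ko}, with normal geodesic $e^{it}\R^3$ for $0\le t\le\pi/3$.

\medskip
\emph{Case (A).} Every root of $\Gt$ is orthogonal to another root, so $H$ has no roots. Hence $R_-=\{\alpha\}$ and $R_+=\{\beta\}$, and these two roots generate the root system. They determine $\lambda$. At an angle of $30^\circ$ or $120^\circ$, $\lambda$ is a short root. At $60^\circ$ it is $(\alpha+\beta)/3$, which is not a weight.

So $\alpha,\beta$ are simple roots. Say $\alpha$ is short, so that $\lambda=5\alpha+3\beta$. The roots
\[
\alpha,\quad\beta,\quad\alpha+\beta,\quad2\alpha+\beta,\quad3\alpha+\beta,\quad3\alpha+2\beta
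\]
have weights $3,-5,-2,1,4,-1$ on $T_H$.

Suppose that $\sec\ge0$. By Lemma~\ref{diagonal}, $\psi_t$ is a constant scalar on each of the last four root spaces, and it is a scalar $b(t)$ on $\g_\beta$. Use the $\alpha$-string through $\beta$ and the $\beta$-string through $3\alpha+\beta$. They show that, after scaling, the four constants and $b(0)$ are all $1$.

Apply Lemma~\ref{first} to the cycle $\beta,\ 2\alpha+\beta,\ -3\alpha-2\beta$. The three vectors in that lemma lie in $\g_{3\alpha+\beta}$, where $\psi=1$. So $|b'|\le C|b-1|$ on each compact subinterval of $[0,\ell)$. Hence $b\equiv1$, contradicting Lemma~\ref{limit} at $\ell$.

This completes the proof of Theorem~\ref{main}.\qed

\section{$G=\SU(3)$}

We prove Theorem~\ref{eight}. Here $H=\SO(2)$ is the upper left block, $K_-=\SO(3)$, and $K_+=N(H)_0$ is generated by $H$ and the matrices $s_z=\diag(z,z,z^{-2})$. Every twist is a conjugation, so we may assume that this is the diagram of the given metric. Suppose that $\sec\ge0$.

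Write $\m=\fa\oplus\fb\oplus\fp\oplus\R X_0$, where $X_0=i\diag(1,1,-2)$. The spaces $\fa$ and $\fb$ consist of the real and the imaginary matrices supported in the off-diagonal part of the last row and column. The space $\fp$ consists of the imaginary traceless matrices in the upper left block. The group $H$ acts on the four summands with weights $1,1,2,0$.

The geodesic is reversed at $c(0)$ by $w_-=\diag(1,-1,-1)$, and at $c(\ell)$ by $w_+=s_i$. The latter exchanges $\fa$ and $\fb$ and preserves $\fp$. Hence $\mathfrak v^\perp=\fp$ in Lemma~\ref{wilking}, and we may scale so that $\psi_t=1$ on $\fp$. As $\fk_-^\perp$ is irreducible, $\psi^-=1$.

For a unit vector $Z\in\fb$, the function $f(t)=Q(\psi_tZ,Z)$ is smooth and convex on $[0,\ell]$, with $f(0)=1$. It does not depend on $Z$. The symmetry $w_-$ gives $f'(0)=0$. The element $s_z$ acts with weight $2$ on $V_+$, and with weights $0,\pm6$ on the symmetric forms on $\fa+\fb$. So the equivariant function of Lemma~\ref{limit} has no linear term on $\fa+\fb$, and $f'(\ell)=0$. Therefore $f\equiv1$.

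By \eqref{radial}, $\psi Z=Z+y$ is constant, with $y\in\fa$, and its action field is parallel. The normal part of $\nabla Z^*$ at $c(0)$ defines an $\SO(3)$-equivariant map $\fk_-^\perp\to\mathfrak{so}(V_-)$. This map vanishes by Schur's lemma. Hence $yv_-=0$, and so $y=0$.

Thus $\psi_t=1$ on $\fb+\fp$, and $\psi_t$ is a scalar $a(t)$ on $\fa$. The symmetry $w_+$ gives $a(\ell)=1$.

Choose an orthonormal basis of $\R^3$ in which $e_3=(1,1,1)/\sqrt3$. The imaginary traceless matrices that are diagonal in this basis form an abelian plane in $\fb+\fp$, which projects onto $\fb$. Its conjugate by $w_+$ is an abelian plane in $\fa+\fp$, which projects onto $\fa$. Since $[\fa,\fp]\subset\fb$, Lemma~\ref{first} gives $|a'|\le C|a-1|$ on each compact subinterval of $(0,\ell]$. So $a\equiv1$, contradicting Lemma~\ref{limit} at $0$.\qed

\appendix
\section{Appendix}

\subsection{The result}

In rows 2--4 of Table~\ref{good}, the listed space is the quotient of the manifold $E$ of Section 5 by the circle $\{(z,z)\}$. Its \emph{companion} is the quotient by $\{(z,\bar z)\}$; compare the biquotients in \cite{E}. The groups are given up to covering. For small values of the parameters some entries coincide or are not primitive.

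\begin{table}[ht]\centering
\caption{The nonnegatively curved manifolds}\label{good}
\begin{tabular}{|c|l|l|}\hline
&$M$&$G$\\\hline
1&spheres and projective spaces&linear actions\\\hline
2&$\Gr_k(\C^{n+1})$ and its companion&$\SU(n)$\\\hline
3&$\SO(2n+2)/\SO(2)\SO(2n)$ and its companion&$\SU(n+1)$\\\hline
4&$\SO(2n+2)/\U(n+1)$ and its companion&$\SO(2n)$\\\hline
5&$\Gr_k(\HH^{n+1})$&$\Sp(n)$, $\Sp(n)\Sp(1)$\\\hline
6&$\SO(2k+2l)/\SO(2k)\SO(2l)$&$\SO(2k+2l-1)$\\
&$\SO(2k+2l)/\U(k)\SO(2l)$&\\\hline
7&$\Gr_3(\C^{2n})$&$\Sp(n)$\\\hline
8&$\SO(7)/\SO(3)\SO(4)$&$\Gt$\\\hline
\end{tabular}
\end{table}

The three diagrams in Table~\ref{open} have a common torus, complex slices and $\h\cong\mathfrak u(2)$. They contain bad pairs, but none of these is separated.

\begin{table}[ht]\centering
\caption{The three undecided manifolds}\label{open}
\begin{tabular}{|c|c|c|c|}\hline
$G$&$\lambda$&$R_-$&$R_+$\\\hline
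$\Spin(7)$&$\frac12(1,1,1)$&$\e_3$&$\e_1,\ \e_2,\ \e_1+\e_2$\\\hline
$\Spin(7)$&$\frac12(1,1,1)$&$\e_1+\e_2,\ \e_1+\e_3$&$\e_2,\ \e_3,\ \e_2+\e_3$\\\hline
$\Sp(3)$&$\e_1+\e_2$&$\e_1+\e_3,\ \e_2+\e_3$&$\e_1-\e_3,\ \e_2-\e_3$\\\hline
\end{tabular}
\end{table}

\subsection{Tables}

In Table~\ref{slices} the coordinates are those of $S_\pm$. The indices satisfy $j\ge2$ in the first four rows and $i\ne j$ in the last.

\begin{table}[ht]\centering
\caption{Transitive actions on odd spheres of dimension at least three}\label{slices}
\begin{tabular}{|l|c|l|}\hline
$K_\pm$ acts as&$\lambda$ on $S_\pm$&$R_\pm$\\\hline
$\SU(n)$, $\U(n)$, $n\ge2$&$\e_1$&$\e_1-\e_j$\\\hline
$\Sp(n)$, $\Sp(n)\U(1)$, $n\ge2$&$\e_1$&$\e_1\pm\e_j,\ 2\e_1$\\\hline
$\Sp(n)\Sp(1)$, $n\ge1$&$\e_1+\e_0$&$\e_1\pm\e_j,\ 2\e_1,\ 2\e_0$\\\hline
$\SO(2n)$, $n\ge3$&$\e_1$&$\e_1\pm\e_j$\\\hline
$\Spin(7)$, $\Spin(9)$&$\frac12\sum\e_i$&$\e_i,\ \e_i+\e_j$\\\hline
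\end{tabular}
\end{table}

\clearpage
\end{document}
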